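# A short proof of the effective Putinar Positivstellensatz

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baldi and Mourrain proved that a polynomial $f$ that is positive on a compact set with an Archimedean description has a Putinar certificate of degree polynomial in both $\deg f$ and $\|f\|/\min f$. We give a short, self-contained proof with a smaller, fully explicit bound. The new step is a tangent-line identity that turns a crude certificate on the cube into an efficient one. It replaces the kernel methods and approximation theorems on which earlier proofs rest.

## 1. Introduction

### Setting and statement

Let $g_1,\dots,g_r\in\mathbb R[X]=\mathbb R[X_1,\dots,X_n]$ and $d_g=\max_i\deg g_i$. Suppose that $S=\{x\in\mathbb R^n: g_i(x)\ge0\text{ for all }i\}$ is nonempty. For real $\ell\ge0$, let $Q_\ell$ be the set of polynomials
$$\sigma_0+\sigma_1g_1+\dots+\sigma_rg_r,$$
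where each $\sigma_i$ is a sum of squares and each summand has degree at most $\ell$. This set is a convex cone, and $p^2Q_\ell\subseteq Q_{\ell+2\deg p}$.

Write $\|p\|=\max_{[-1,1]^n}|p|$. We use the normalisation of Baldi and Mourrain [BM]:
$$1-X_1^2-\dots-X_n^2\in Q_{\ell_0}\ \text{ for some }\ell_0,\qquad \|g_i\|\le\tfrac12\ \text{ for all }i. \tag{1}$$
Put $G=\max\{0,-g_1,\dots,-g_r\}$. Let $c$ and $L$ be a Łojasiewicz constant and exponent, that is,
$$\operatorname{dist}(x,S)^L\le c\,G(x)\qquad\text{for all }x\in[-1,1]^n. \tag{2}$$
Such numbers exist [BCR, Cor. 2.6.7]. As in the proof in [BM], we take $c,L\ge1$; the remark in Section 5 shows that this loses nothing.

Let $f\in\mathbb R[X]$ satisfy $f^*=\min_Sf>0$, and put $d=\deg f$ and $\varepsilon=f^*/\|f\|\in(0,1]$. Positive constants lie in $Q_0$, so we assume $d\ge1$.

The main theorem of [BM] (Theorem 1.7 there) says that, for $n\ge2$, we have $f\in Q_\ell$ as soon as
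$$\ell\ \ge\ \gamma(n,\mathbf g)\,d^{3.5nL}\varepsilon^{-2.5nL},\qquad \gamma(n,\mathbf g)=O\big(n^3\,2^{5nL}\,r^n\,c^{2n}\,d_g^{\,n}\big). \tag{3}$$
Their proof also incurs the additive term $\ell_0$, which is absorbed in the $O$. We prove the following.

**Theorem 1.** *Assume (1) and (2), and put*
$$\Lambda=c\Big(\frac{2\sqrt n\,d^2}{\varepsilon}\Big)^{L},\qquad W=16\,(n+r)\sqrt r\,\max\{d,2d_g\}\,\Lambda .$$
*Then $f\in Q_\ell$ for every $\ell\ge \ell_0+W\ln W$.*

For fixed constraints, this degree is $O\big(d^{2L+1}\varepsilon^{-L}\log(2d/\varepsilon)\big)$. Theorem 1 implies (3), including the stated dependence on $n,r,c,d_g$ and $L$ (Section 5).

### Previous results

Putinar [P] proved that a certificate exists, and Nie and Schweighofer [NS] gave an exponential degree bound. The proof of (3) in [BM] combines a polynomial approximation of a step function with the effective Schmüdgen theorem of Laurent and Slot [LS], which is proved by the polynomial kernel method. Baldi, Mourrain and Parusiński [BMP] improved the exponent of $1/\varepsilon$ to $7L+3$.

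The simplest earlier proof that I know is by Heijmans-Kuryatnikova, Vera and Zuluaga [HVZ], and it gives the exponent $2L$. Following [KVZ], they lift $f$ to a polynomial that is positive on a cube of dimension $n+r$. They then invoke an effective Putinar theorem for the cube.

The lift is short, but the cube theorem is a substantial result in itself. Baldi and Slot [BS] derive one from [LS]. Gribling, de Klerk and Vera [GKV1, GKV2] obtain others by constructing and analysing sum-of-squares approximation kernels.

For *fixed* $d$, the optimal worst-case order is now known to be $\varepsilon^{-1/2}\log^2(1/\varepsilon)$. This was proved by Zhao and Gan [ZG] and announced, with Lean certificates, by Blomenhofer et al. [B+]. Their constants depend on $d$, or on $f$, in an unspecified way. In [ZG] the constant comes from the effective Krivine–Stengle theorem and quantifier elimination. These results are sharper in $\varepsilon$ than Theorem 1, but as stated they do not imply (3), which is also polynomial in $d$.

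### What is new

The contribution is Proposition 3, an effective Putinar theorem for the cube with a half-page proof.

Suppose that $|h|\le1$ on the cube and that we want a certificate for $b-h$, where $b$ is slightly larger than $1$. A crude expansion certifies $C-P$ for any polynomial $P$ bounded by $1$, with a constant $C$ that is polynomial in $\deg P$. Take $P=h^{2k}$. Since $b^{2k}$ outgrows every polynomial in $k$, we soon have a certificate for $b^{2k}-h^{2k}$. Convexity of $t^{2k}$ shows that
$$2kb^{2k-1}(b-h)-(b^{2k}-h^{2k})$$
is a sum of squares, so $b-h$ has a certificate too. Using a squared Chebyshev polynomial in place of $t^{2k}$ saves a square root in the degree.

Amplification by powers is familiar from the spectral radius formula. The convexity step is the primal form of Jensen's inequality for pseudo-expectations (see, e.g., [BKS]). Chebyshev acceleration is standard and is also used in [ZG]. To my knowledge, it is new that these devices alone prove the cube theorem.

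The other two steps are known, and I prove both in full. Lemma 2 is essentially the Chebyshev $1$-norm certificate of [GKV1, §2.2], and Section 4 uses the lift of [KVZ, HVZ]. Compared with [HVZ], the reduction is thus the same, and the imported cube theorem is replaced by Sections 2 and 3. No Positivstellensatz, kernel, approximation theorem or duality argument is used.

### Classical facts used

- A polynomial in one variable that is nonnegative on $\mathbb R$ is a sum of squares.
- Markov's inequality [R]: if $p\in\mathbb R[t]$ has degree at most $d$, then $\max_{[-1,1]}|p'|\le d^2\max_{[-1,1]}|p|$.
- The Chebyshev polynomial $T_k$, defined by $T_k(\cos\theta)=\cos k\theta$, has $k$ roots in $(-1,1)$ and satisfies [R]
$$1-T_k(t)^2=(1-t^2)\,U_{k-1}(t)^2,\qquad T_k(t)\ge\tfrac12\big(t+\sqrt{t^2-1}\big)^k\ \text{ for }t\ge1 .$$
Here $U_{k-1}$ is a polynomial of degree $k-1$, and $U_{-1}=0$.

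## 2. A crude certificate

In this section and the next, the $g_i$ are arbitrary. We fix polynomials $z_1,\dots,z_N\in\mathbb R[X]$ and a number $a\ge0$ such that
$$1-z_j^2\in Q_a\qquad(j=1,\dots,N). \tag{4}$$
The basic case is $z=X$. To keep track of degrees, give the variable $Z_j$ the weight $w_j=\max\{1,\deg z_j\}$. For $P\in\mathbb R[Z_1,\dots,Z_N]$, write $\deg_wP$ for its weighted degree. Then $\deg P(z)\le\deg_wP$.

**Lemma 2.** *Suppose that $\deg_wP\le m$ and $|P|\le1$ on $[-1,1]^N$. Then $C-P(z)\in Q_{a+2m}$ for every constant $C\ge(2m+2)^N$.*

*Proof.* Expand $P=\sum_\alpha p_\alpha T_\alpha$, where $T_\alpha=\prod_jT_{\alpha_j}(Z_j)$. A monomial $Z^\beta$ involves only those $T_\alpha$ with $\alpha\le\beta$ coordinatewise. So only indices with $\sum_j w_j\alpha_j\le m$ occur, and there are at most $(m+1)^N$ of them.

The $p_\alpha$ are the Fourier cosine coefficients of $P(\cos\theta_1,\dots,\cos\theta_N)$. This function is bounded by $1$, so $|p_\alpha|\le2^N$. Hence $\sum_\alpha|p_\alpha|\le C$.

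Fix an index $\alpha$ that occurs, and put $t_j=T_{\alpha_j}(z_j)$ and $t=t_1\cdots t_N=T_\alpha(z)$. Telescoping $1-t^2$ gives
$$2(1\pm t)=(1\pm t)^2+(1-t^2)=(1\pm t)^2+\sum_{j=1}^N\big(t_1\cdots t_{j-1}\,U_{\alpha_j-1}(z_j)\big)^2(1-z_j^2).$$
Each squared factor on the right has degree at most $2m$, so $1\pm T_\alpha(z)\in Q_{a+2m}$. Therefore
$$C-P(z)=\Big(C-\sum_\alpha|p_\alpha|\Big)+\sum_\alpha|p_\alpha|\big(1-\operatorname{sign}(p_\alpha)\,T_\alpha(z)\big)\in Q_{a+2m}.\qquad\square$$

## 3. Amplification by a tangent line

**Proposition 3.** *Let $D,K\ge1$ and $M=NDK$. Suppose that $\deg_wF\le D$ and $1\le F\le K^2$ on $[-1,1]^N$. Then*
$$F(z)\in Q_{a+6M\ln(8M)}.$$

*Proof.* Put
$$b=1+\frac2{K^2},\qquad h=b-\frac{2F}{K^2},\qquad k=\lceil NK\ln(8M)\rceil,\qquad \varphi=T_k^2 .$$
On the cube we have $|h|\le1$, and hence $|\varphi(h)|\le1$.

*The polynomial $\varphi$ lies above its tangent line at $b$ on all of $\mathbb R$.* Let $\rho<1$ be the largest root of $T_k$. On $[\rho,\infty)$, $\varphi$ is a product of nonnegative, strictly increasing affine functions. So it is convex there, and $\varphi'(b)>0$. The tangent is therefore at most $\varphi$ on $[\rho,\infty)$. In particular, it is at most $0$ at $\rho$. Being increasing, it is at most $0\le\varphi$ to the left of $\rho$ as well.

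It follows that $\sigma(t)=\varphi(t)-\varphi(b)-\varphi'(b)(t-b)$ is a sum of squares in $\mathbb R[t]$. Substituting $t=h$ gives the key identity
$$\boxed{\ \frac{2\varphi'(b)}{K^2}\,F=\sigma(h)+\big(\varphi(b)-\varphi(h)\big).\ } \tag{5}$$

Now substitute $Z=z$. The first term on the right becomes a sum of squares of degree at most $2kD$. By Lemma 2 with $P=\varphi(h)$ and $m=2kD$, the second term lies in $Q_{a+4kD}$, provided that
$$\varphi(b)\ge(4kD+2)^N. \tag{6}$$

To check (6), put $s=k/(NK)\ge\ln(8M)>2$. Then $3^s\ge8M$ and $3^s\ge3s$, so $9^s\ge24Ms$. Also $b+\sqrt{b^2-1}\ge1+2/K\ge3^{1/K}$, because $3^x\le1+2x$ on $[0,1]$. Hence
$$\varphi(b)\ \ge\ \tfrac14\,9^{k/K}\ \ge\ (9^s/4)^N\ \ge\ (6Ms)^N=(6kD)^N\ \ge\ (4kD+2)^N.$$

Thus $F(z)\in Q_{a+4kD}$. Finally, $NK\ln(8M)>2$ gives $k\le\frac32NK\ln(8M)$, so $4kD\le6M\ln(8M)$. $\square$

## 4. Proof of Theorem 1

By (1), the set $S$ lies in the unit ball, so $r,d_g\ge1$. Also $\ell_0\ge2$ and $\Lambda\ge2/\varepsilon\ge2$. Introduce new variables $Y_1,\dots,Y_r$ and put
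$$F(X,Y)=\frac{2f(X)}{f^*}+\Lambda^2\sum_{i=1}^r\Big(g_i(X)-\frac{1+Y_i}2\Big)^2,$$
$$z=(X_1,\dots,X_n,\ 2g_1-1,\dots,2g_r-1).$$
Then $F(z)=2f/f^*$. We check the hypotheses of Proposition 3.

**Step 1: $1\le F\le4r\Lambda^2$ on $[-1,1]^{n+r}$.** The upper bound holds because $F\le2/\varepsilon+\frac94r\Lambda^2$.

For the lower bound, fix $(x,y)$ in the cube and put $\tau=2\sqrt n\,d^2\varepsilon^{-1}\operatorname{dist}(x,S)$. By (2), $\tau^L\le\Lambda G(x)$. Markov's inequality in each variable gives $|\nabla f|\le\sqrt n\,d^2\|f\|$ on $[-1,1]^n$. Comparing $x$ with a nearest point of $S$, and using $\tau\le1+\tau^{2L}$, we get
$$\frac{2f(x)}{f^*}\ \ge\ 2-\tau\ \ge\ 1-\tau^{2L}\ \ge\ 1-\Lambda^2G(x)^2 .$$
Since each $(1+y_i)/2$ is nonnegative, the sum in the definition of $F$ is at least $G(x)^2$. So $F(x,y)\ge1$.

**Step 2: condition (4).** First,
$$1-X_j^2=\Big(1-\sum_iX_i^2\Big)+\sum_{i\ne j}X_i^2\in Q_{\ell_0}.$$
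So Proposition 3 applies to the tuple $(X_1,\dots,X_n)$. Apply it to $2(1-g_i)$, which takes values in $[1,3]$ on $[-1,1]^n$, with $D=d_g$ and $K=2$. This gives
$$1-g_i\in Q_{\ell_0+6M_0\ln(8M_0)},\qquad\text{where } M_0=2nd_g.$$
The identity
$$1-(2g_i-1)^2=4g_i^2\,(1-g_i)+4(1-g_i)^2\,g_i$$
now shows that $z$ satisfies (4) with $a=\ell_0+7M_0\ln(8M_0)$, since $3d_g\le M_0\ln(8M_0)$.

**Step 3: conclusion.** Each $X_j$ has weight $1$, and each $Y_i$ has weight at most $d_g$. So Proposition 3 applies to $F$ and $z$ with
$$N=n+r,\qquad D=\max\{d,2d_g\},\qquad K=2\sqrt r\,\Lambda\ge4 .$$
Here $M=NDK=W/8$ and $M\ge4M_0$. Hence $f=\frac{f^*}2F(z)$ has a certificate of degree at most
$$\ell_0+7M_0\ln(8M_0)+6M\ln(8M)\ \le\ \ell_0+8M\ln(8M)=\ell_0+W\ln W.\qquad\square$$

## 5. Recovering the bound of Baldi and Mourrain

Since $n+r\le2nr$, $\max\{d,2d_g\}\le2dd_g$ and $L\ge1$, we have
$$W\le64\,n\,r^{3/2}\,d_g\,c\,(2\sqrt n)^L\,d^{3L}\varepsilon^{-L}.$$
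Using $2\sqrt n\le2^n$ and $\ln W\le3W^{1/3}$, we obtain
$$W\ln W\le768\;n^{4/3}\,2^{4nL/3}\,r^2\,c^{4/3}\,d_g^{4/3}\,d^{4L}\,\varepsilon^{-4L/3}.$$
For $n\ge2$, the exponent of each of $n,2,r,c,d_g,d,1/\varepsilon$ is at most its exponent in (3). Therefore (3) holds with
$$\gamma(n,\mathbf g)=\ell_0+768\,n^3\,2^{5nL}\,r^n\,c^{2n}\,d_g^{\,n}.$$
This proves [BM, Theorem 1.7] in full.

**Remark (the convention $c,L\ge1$).** Let $n\ge2$. Then $L\ge1$ is automatic, because $G$ is Lipschitz and vanishes on $S$, which is a nonempty proper closed subset of the cube.

One may also allow $c<1$. Evaluating (2) at a vertex of the cube gives $c\ge2(\sqrt n-1)^L$. Hence $\kappa:=c(2\sqrt n)^L\ge2$, and so $\Lambda\ge2/\varepsilon$, which is all that Section 4 needs. Moreover, $c<1$ forces $n\le3$. In that case $\kappa^{4/3}\le\kappa^{2n}\le c^{2n}2^{5nL}$, so (3) holds with the same $\gamma$.

## References

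[BCR] J. Bochnak, M. Coste, M.-F. Roy, *Real Algebraic Geometry*, Springer, 1998.

[BKS] B. Barak, J. Kelner, D. Steurer, *Rounding sum-of-squares relaxations*, arXiv:1312.6652.

[BM] L. Baldi, B. Mourrain, *On the effective Putinar's Positivstellensatz and moment approximation*, Math. Program. 200 (2023), 71–103. arXiv:2111.11258.

[BMP] L. Baldi, B. Mourrain, A. Parusiński, *On Łojasiewicz inequalities and the effective Putinar's Positivstellensatz*, arXiv:2212.09551.

[BS] L. Baldi, L. Slot, *Degree bounds for Putinar's Positivstellensatz on the hypercube*, SIAM J. Appl. Algebra Geom. 8 (2024), 1–25.

[B+] A. Taveira Blomenhofer, S. Gribling, D. Henrion, M. Korda, P. Kumar, V. Magron, L. Slot, L. F. Vargas, J. Vera, *Optimal degree bounds for sum-of-squares representations*, arXiv:2610.24638.

[GKV1] S. Gribling, E. de Klerk, J. Vera, *Revisiting the convergence rate of the Lasserre hierarchy for polynomial optimization over the hypercube*, arXiv:2505.00544.

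[GKV2] S. Gribling, E. de Klerk, J. Vera, *Squared polynomial approximation kernels for the hypercube: improved error bounds and implications for Lasserre hierarchies*, arXiv:2605.31496.

[HVZ] O. Heijmans-Kuryatnikova, J. C. Vera, L. F. Zuluaga, *Degree bounds for Positivstellensätze of general semialgebraic sets*, arXiv:2605.15821.

[KVZ] O. Kuryatnikova, J. C. Vera, L. F. Zuluaga, *Reducing nonnegativity over general semialgebraic sets to nonnegativity over simple sets*, SIAM J. Optim. 34 (2024).

[LS] M. Laurent, L. Slot, *An effective version of Schmüdgen's Positivstellensatz for the hypercube*, arXiv:2109.09528.

[NS] J. Nie, M. Schweighofer, *On the complexity of Putinar's Positivstellensatz*, J. Complexity 23 (2007), 135–150.

[P] M. Putinar, *Positive polynomials on compact semi-algebraic sets*, Indiana Univ. Math. J. 42 (1993), 969–984.

[R] T. J. Rivlin, *Chebyshev Polynomials*, 2nd ed., Wiley, 1990.

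[ZG] Y. Zhao, T. Gan, *Sharp degree bounds for Putinar certificates in terms of the positivity margin via analytic sums of squares*, arXiv:2610.26976.
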